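# A short proof of the Cantrell–Reyes theorems on Manhattan curves of cubulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantrell and Reyes proved that the Manhattan curve of a compatible pair of virtually special cubulations is analytic, and is a straight line only when the two length spectra are proportional. They also proved a large deviation theorem with shrinking intervals. We give short, elementary proofs of both results and remove the specialness hypothesis. We show that the group contains a free monoid which covers it up to finite error and on which both translation lengths are exactly additive. The Manhattan curve is then the solution of one scalar equation.

## 1. Introduction

### Statements

Let a group $\Gamma$ act by cubical automorphisms on CAT(0) cube complexes $X$ and $X_*$. Give the hyperplanes of each complex positive $\Gamma$-invariant weights. The distance between two vertices is the total weight of the hyperplanes separating them. We assume throughout:

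* **(H1)** $\Gamma$ is not virtually cyclic, and its action on $X$ is proper and cocompact and has a contracting element.
* **(H2)** Every hyperplane stabiliser of $X_*$ is convex-cocompact in $X$, that is, it acts cocompactly on a convex subcomplex of $X$.

Let $\ell,\ell_*$ be the stable translation lengths of the two actions. Let $v,v_*$ be their exponential growth rates, where $v_*=\infty$ is allowed. Let $\mathcal C(T)$ be the set of conjugacy classes with $\ell<T$. The *Manhattan curve* $\theta(s)$ is the abscissa of convergence in $t$ of the sum over conjugacy classes
$$Z(t,s)=\sum_{[g]}e^{-t\ell(g)-s\ell_*(g)}.$$

**Theorem A.**

1. *The function $\theta:\mathbb R\to\mathbb R$ is real analytic, convex and decreasing (strictly, unless $\ell_*\equiv0$).*
2. *Put $\tau=-\theta'(0)$. Then*
$$\tau=\lim_{T\to\infty}\frac1{|\mathcal C(T)|}\sum_{[g]\in\mathcal C(T)}\frac{\ell_*(g)}{T}=\lim_{T\to\infty}\frac1{|\mathcal C(T)|}\sum_{[g]\in\mathcal C(T)}\frac{\ell_*(g)}{\ell(g)},$$
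*where the last sum omits the finitely many torsion classes.*
3. *We have $\tau\ge v/v_*$, and the following are equivalent: (a) $\theta$ is a straight line; (b) $\ell_*=\kappa\ell$ for a constant $\kappa$; (c) $\tau=v/v_*$. If the action on $X_*$ is proper and cocompact, the constant in (b) is positive.*

**Theorem B.** *Suppose all weights equal $1$. Let $\alpha$ and $\beta$ be the infimum and supremum of $\ell_*/\ell$ over elements of infinite order. The function*
$$I(\eta)=\inf_{s\in\mathbb R}\,(\theta(s)+s\eta)$$
*is continuous on $[\alpha,\beta]$ and analytic on $(\alpha,\beta)$. There is $C>0$ such that for every $\eta\in(\alpha,\beta)$,*
$$0<\limsup_{T\to\infty}\frac1T\log\#\Big\{[g]\in\mathcal C(T):|\ell_*(g)-\eta\ell(g)|<\frac CT\Big\}=I(\eta)\le v.$$
*The last inequality is an equality exactly when $\eta=\tau$.*

### Previous work

Manhattan curves were introduced by Burger [Bu]. Analyticity was proved by Sharp [Sh] for closed hyperbolic surfaces, and by Cantrell and Tanaka [CT] for word metrics on hyperbolic groups.

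Theorems A and B are due to Cantrell and Reyes [CR, Theorems 6.1 and 6.2] under two further assumptions: the action on $X$ is virtually co-special, and the action on $X_*$ is cocompact. Their main Theorems 1.2 and 1.4 are the case of two cubulations of a group in their class $\mathfrak G$. There (H1) is part of the definition, and (H2) holds because all cubulations of such a group have the same convex-cocompact subgroups.

Wan, Xu and Yang [WXY] later studied convexity and length rigidity for general actions with contracting elements. Cantrell, Carrasco, Corso and Rodríguez Hertz [CCCR] proved $C^1$ regularity and rigidity for a wide class of metrics on right-angled Artin and Coxeter groups. These results do not give analyticity, and the proof in [CR] is the only earlier one I know.

### What is new

The proof in [CR] builds a common refinement of the two complexes using median algebras. It shows that the refinement is virtually special using double coset separability, and then modifies an automaton of Li and Wise for special complexes. It goes on to use Yang's growth and genericity theorems, a count of conjugates in right-angled Artin groups, thermodynamic formalism for suspension flows and the Gärtner–Ellis theorem. Theorem B also uses a theorem of Marcus and Tuncel.

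We use none of these. We prove the following statement directly from the standard facts in Section 2. Write $\boldsymbol\ell=(\ell,\ell_*)$, and let $\mathbf d(g)\in\mathbb R^2$ be the pair of distances by which $g$ moves base vertices of $X$ and $X_*$.

**Proposition C.** *There is a set $E\subset\Gamma$, with $2\le|E|\le\infty$, which freely generates a submonoid $M$ with these properties.*

* **(M1)** *$\boldsymbol\ell$ is additive on $M$, $\ell>0$ on $E$, and $\boldsymbol\ell(m)=\mathbf d(m)+O(1)$ on $M$.*
* **(M2)** *$\Gamma=FMF$ for a finite set $F$.*
* **(M3)** *For some $m_0\in M$, each conjugacy class $[g]$ contains $O(\ell(g))$ elements of $m_0M$.*
* **(M4)** *The series $\Phi(t,s)=\sum_{u\in E}e^{-t\ell(u)-s\ell_*(u)}$ has an open domain of convergence in $\mathbb R^2$. For each $s$ it converges for large $t$.*

It will follow that $\Phi(\theta(s),s)=1$. Differentiating this equation twice gives convexity and rigidity, and the counting statements come from the weak law of large numbers.

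Removing specialness gives new cases. For example, the free product of $\mathbb Z$ with a simple Burger–Mozes lattice [BM] is not residually finite, so it has no virtually special cubulation. Theorem A applies to any two weightings of its natural cubulation.

**Sources of ideas.** Encoding both lengths in a finite graph is the strategy of [CR], following Cannon [Ca] and Calegari–Fujiwara [CF]. The use of Diophantine approximation for Theorem B is also from [CR]. Our paths are the normal cube paths of Niblo and Reeves [NR], read backwards. Section 4 is a cubical form of Yang's extension lemma [Y], using flips of halfspaces as in [CaS]. Loop monoids, first-return measures and property (M2), called *thickness*, appear in work of Gekhtman, Taylor and Tiozzo [GTT]. Property (M3) is in the spirit of [GY]. We prove everything that we need from these sources.

## 2. Standard facts

Replace both complexes by their cubical subdivisions, so that each hyperplane becomes two hyperplanes of half the weight. This preserves lengths, growth rates and the hypotheses. In particular, contraction is equivalent here to the Morse property [ChS, G2], so it is unaffected by subdivision or by the choice between the CAT(0) and combinatorial metrics.

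Let $V$ be the vertex set of $X$, with base vertex $o$ and unweighted graph metric $\rho$. Geodesics, convexity and "within $R$" refer to $\rho$. The interval $[x,z]$ is the set of vertices on geodesics from $x$ to $z$. Halfspaces are subsets of $V$, and $\overline H=V\setminus H$. A hyperplane *crosses* a set if it separates two of its vertices. By (H1), $X$ is finite-dimensional and uniformly locally finite.

* **(F1)** A path is geodesic if and only if it crosses no hyperplane twice. Any three vertices have a median. Finitely many pairwise intersecting halfspaces have a common vertex (Helly's property). The edges at $z$ that lead closer to $x$ span a cube.
* **(F2)** The convex hull of a bounded neighbourhood of a convex set lies in a bounded neighbourhood of that set [HW, §13].
* **(F3)** In a subdivided complex, every finite group of automorphisms fixes a vertex. Every automorphism fixes a vertex or translates a bi-infinite geodesic, called an axis [H, Theorem 1.4].
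* **(F4)** There are $c\in\Gamma$ and a halfspace $H$ of $X$ such that $cH\subsetneq H$ and only finitely many hyperplanes cross both $\overline H$ and $cH$.

Fact (F4) is the hyperplane characterisation of contraction: a contracting isometry skewers a pair of well-separated hyperplanes ([G1, Theorem 1.3], extending [ChS, Theorem 4.2]). Take $c$ to be a suitable power of it. Well-separation bounds the diameter of the projection of one hyperplane to the other, so by local finiteness only finitely many hyperplanes are transverse to both.

## 3. A finite graph that computes both distances

Vertex stabilisers of $X$ are finite, so by (F3) there is an equivariant map $f$ from $V$ to the vertices of $X_*$. It is Lipschitz by cocompactness, so $\ell_*=O(\ell)$.

A *wall* is an element of the disjoint union of the sets of hyperplanes of $X$ and of $X_*$. A hyperplane of $X_*$ *separates* $x,y\in V$ if it separates $f(x),f(y)$. Let $W(x,y)$ be the set of walls separating $x$ and $y$. For a finite set $P$ of walls, let $\mathbf w(P)\in\mathbb R^2$ record the total weight of each of the two kinds. Put
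$$\mathbf d(x,y)=\mathbf w(W(x,y)),\qquad \mathbf d(g)=(d(g),d_*(g))=\mathbf d(o,go).$$

A wall *cuts* an edge of $X$ if it separates its endpoints. Let $C_h\subset V$ be the convex hull of the endpoints of the edges cut by $h$.

*Each vertex lies in boundedly many $C_h$.* Indeed, there are finitely many orbits of pairs (edge, wall cutting it). So the edges cut by $h$ form finitely many orbits under the stabiliser of $h$. This stabiliser is convex-cocompact in $X$: by (H2) for hyperplanes of $X_*$, and through its action on the carrier for hyperplanes of $X$. By (F2) it has finitely many orbits on $C_h$. Only finitely many orbits of walls cut an edge, so there are finitely many orbits of pairs $(y,h)$ with $y\in C_h$. The claim follows because vertex stabilisers are finite.

The next lemma says that a geodesic which has travelled from $x$ to $y$ need only remember the finite set
$$D(x,y)=\{h\in W(x,y):y\in C_h\}.$$

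**Lemma 1.** *We have $y\in[x,z]$ if and only if $D(x,y)\cap W(y,z)$ contains no hyperplane of $X$. In that case*
$$D(x,z)=\{h\in D(x,y)\,\triangle\,W(y,z):z\in C_h\},$$
$$\mathbf d(x,z)-\mathbf d(x,y)=\mathbf d(y,z)-2\,\mathbf w\big(D(x,y)\cap W(y,z)\big).$$
*In particular, $\mathbf d(x,z)=\mathbf d(x,y)+\mathbf d(y,z)+O(1)$.*

*Proof.* If $y\in[x,z]$, no hyperplane of $X$ separates $y$ from both $x$ and $z$. Otherwise the median of $x,y,z$ differs from $y$. The first edge of a geodesic from $y$ to the median is then dual to a hyperplane in $D(x,y)\cap W(y,z)$.

Since $W(x,z)=W(x,y)\triangle W(y,z)$, both formulas hold with $W(x,y)$ in place of $D(x,y)$. Fix a geodesic from $x$ through $y$ to $z$, and let $h\in W(x,y)$. Then $C_h$ meets the part from $x$ to $y$. If $z\in C_h$ or $h\in W(y,z)$, then $C_h$ also meets the part from $y$ to $z$. By convexity $y\in C_h$, so $h\in D(x,y)$. The replacement therefore changes neither formula. ∎

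**Lemma 2.** *There is a finite directed multigraph $G$ in which each node $i$ has a vertex $y_i\in V$, and each edge has a label in $\Gamma$ and a weight in $\mathbb R_{>0}\times\mathbb R$, with the following properties.*

*For a path $p=e_1\cdots e_n$ through nodes $i_0,\dots,i_n$, let $\gamma(p)$ be the product of its labels and $\operatorname{wt}(p)$ the sum of its weights. Call the sequence of vertices $\gamma(e_1\cdots e_j)y_{i_j}$, $0\le j\le n$, its trace.*

1. *The trace lies, in order, on a geodesic, and $\operatorname{wt}(p)=\mathbf d(\gamma(p))+O(1)$.*
2. *A path is determined by its initial node and the last vertex of its trace.*
3. *For all $x,z\in V$, some translate of some trace runs from $x$ to $z$.*

*Proof.* A *state* is a pair $\sigma(x,y)=(y,D(x,y))$. There are finitely many states at each vertex, hence finitely many orbits of states.

For $z\ne x$, the edges at $z$ leading closer to $x$ span a cube. Call the vertex of this cube opposite to $z$ the *$x$-parent* of $z$. It lies in $[x,z]$, is strictly closer to $x$, and depends only on $\sigma(x,z)$. Whenever $y$ is the $x$-parent of $z$, draw an arrow
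$$\sigma(x,y)\longrightarrow\sigma(x,z)\qquad\text{of weight }\ \mathbf d(x,z)-\mathbf d(x,y).$$
Suppose $\sigma(x',y)=\sigma(x,y)$. Lemma 1 gives $y\in[x',z]$, the equality $\sigma(x',z)=\sigma(x,z)$, and the same weight. In particular $y$ is also the $x'$-parent of $z$.

By induction, every chain of arrows starting at $\sigma(x,z_0)$ has the form $\sigma(x,z_0),\dots,\sigma(x,z_n)$, where $z_{j-1}$ is the $x$-parent of $z_j$. So the $z_j$ lie in order on a geodesic from $x$, and $z_n$ determines the chain. Its total weight is
$$\mathbf d(x,z_n)-\mathbf d(x,z_0)=\mathbf d(z_0,z_n)+O(1).$$
Taking $x$-parents repeatedly shows that every vertex is reached by a chain from $\sigma(x,x)$.

The construction is equivariant. As nodes of $G$, choose one state $\sigma_i=(y_i,D_i)$ from each orbit. For each of the finitely many arrows leaving $\sigma_i$, choose an expression $g\sigma_j$ for its target. Give $G$ a corresponding edge from $i$ to $j$, with label $g$ and the weight of the arrow. Paths from $i$ then correspond bijectively to chains from $\sigma_i$, and the trace of a path is the vertex sequence of its chain. The three assertions follow. ∎

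## 4. Placing group elements along one path

Take $c$ and $H$ from (F4), and put $A=cH$ and $B=c^{-1}\overline H$. Thus $A\subset H\subset\overline B$. The halfspaces $c^nH$ are strictly nested, and only finitely many hyperplanes separate two vertices. Hence for every $x\in V$,
$$c^nx\in A\quad\text{and}\quad c^{-n}x\in B\qquad\text{for all large }n.\tag{1}$$

**Lemma 3.** *There is $R$ such that every geodesic from $B$ to $A$ enters $H$ at a vertex within $R$ of $o$.*

*Proof.* Suppose two such geodesics enter $H$ at $y$ and $y'$, and let $J$ be a hyperplane separating $y$ from $y'$. Then $J$ also separates the two preceding vertices, so it crosses both $H$ and $\overline H$.

Each side of $J$ contains a vertex of one of the geodesics, hence also an endpoint of that geodesic. So $J$ crosses $A$, or crosses $B$, or separates $A$ from $B$. Each case allows only finitely many $J$, the first two by (F4) and its translate under $c^{-1}$. Thus the entry vertices form a bounded set. ∎

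**Lemma 4.** *There is a finite set $F_0\subset\Gamma$ such that for every $g\in\Gamma$, some $g'\in F_0gF_0$ satisfies $g'\overline B\subset A$.*

*Proof.* We first find $u\in\Gamma$ with $uH\cap H=\emptyset$. Suppose there is none, so that any two translates of $H$ meet. Take $u_1,\dots,u_k$ in distinct left cosets of $\langle c\rangle$. By (1), there is $j_0$ with $o\in u_ic^jB$ for all $i$ and all $j>j_0$.

For $n>j_0$, Helly's property gives $z\in\bigcap_iu_ic^nA$. By Lemma 3, a geodesic from $o$ to $z$ passes within $R$ of $u_ic^jo$ whenever $j_0<j\le n$. It does so among its first $n\rho(o,co)+K$ vertices, with $K$ independent of $n$. The elements $u_ic^j$ are distinct, so
$$k(n-j_0)\le N\big(n\rho(o,co)+K\big),\qquad N=\max_{x\in V}\#\{g:\rho(go,x)\le R\}<\infty.$$
Letting $n\to\infty$ gives $k\le N\rho(o,co)$. So $\langle c\rangle$ has finite index, contrary to (H1). Thus $u$ exists. The same argument for $(c^{-1},\overline H)$ gives $u'$ with $u'\overline H\subset H$.

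By (F4), only finitely many hyperplanes, say $r$, cross both $B=c^{-1}\overline H$ and $u'\overline H$. Given $g$, one of the $r+1$ halfspaces $gc^jH$, $0\le j\le r$, is therefore bounded by a hyperplane that does not cross $a\overline H$, for some $a\in\{c^{-1},u'\}$. Either $a\overline H$ is disjoint from $gc^jH$, or it is contained in $gc^jH\subset gH$ and so is disjoint from $guH$.

In both cases $a^{-1}gbH\subset H$ for some $b\in\{1,c,\dots,c^r,u\}$. Take $g'=ca^{-1}gbc$. ∎

**Lemma 5.** *There is a finite set $F_1\subset\Gamma$ such that for all $n$ and all $g_1,\dots,g_n\in\Gamma$, there is a path $p_1\cdots p_n$ in $G$ with $g_i\in F_1\gamma(p_i)F_1$ for every $i$.*

*Proof.* Take $g_i'$ from Lemma 4, and put $a_0=1$ and $a_i=g_1'\cdots g_i'$. Then
$$a_i\overline B\supset a_iH\supset a_iA\supset a_{i+1}\overline B.$$
By Lemma 2, a translate of the trace of some path runs along a geodesic from $B$ to $a_nA$. This geodesic enters $a_0H,\dots,a_nH$ in order. By Lemma 3, it enters $a_iH$ within $R$ of $a_io$.

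Cut the path at the last trace vertex at or before each entry, and discard the two end pieces. Consecutive trace vertices are a bounded distance apart. We therefore obtain a path $p_1\cdots p_n$ and elements $b_0,\dots,b_n\in\Gamma$ with $b_i=b_{i-1}\gamma(p_i)$ and $\rho(a_io,b_io)=O(1)$. Now
$$g_i'=(a_{i-1}^{-1}b_{i-1})\,\gamma(p_i)\,(b_i^{-1}a_i),$$
and the outer factors lie in a fixed finite set by properness. ∎

## 5. Proof of Proposition C

**(M2).** Let $G_1,\dots,G_k$ be the strongly connected components of $G$, including trivial ones. Let $L_i$ be the set of labels $\gamma(p)$ of paths in $G_i$. We claim that $\Gamma=F_1L_iF_1$ for some $i$.

Otherwise choose $g_i\notin F_1L_iF_1$ for every $i$, and apply Lemma 5 to the block $g_1,\dots,g_k$ repeated $k$ times. The resulting path changes component at most $k-1$ times. So the part corresponding to some block lies in a single component $G_i$. Then $g_i\in F_1L_iF_1$, a contradiction.

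Fix such a component $G'$ and a node $0$ in it. Let $M$ be the set of labels of loops at $0$. Every path in $G'$ extends to such a loop by adding paths of bounded length at both ends. Hence $\Gamma=FMF$ for a finite set $F$.

**(M1).** The loops at $0$ form a free monoid on the first-return loops, and $\gamma$ is injective on it by Lemma 2(2). So $M$ is free on the set $E$ of labels of first-return loops.

If $m=\gamma(p)$ for a loop $p$, Lemma 2(1) gives $n\operatorname{wt}(p)=\mathbf d(m^n)+O(1)$ for all $n\ge1$. Hence
$$\boldsymbol\ell(m)=\operatorname{wt}(p)=\mathbf d(m)+O(1),$$
which proves (M1).

If $|E|\le1$, then (M1) and (M2) give $\#\{g:d(g)<T\}=O(T)$. This is impossible, since each of the infinitely many cosets of $\langle c\rangle$ contains at least $T/d(c)-\text{const}$ such elements. So $|E|\ge2$.

**(M3).** Write $c^{2n}=am_0b$ with $a,b\in F$ and $m_0\in M$, and put $q=a^{-1}c^n$. Then $q^{-1}y_0=c^{-n}ay_0$ and $q^{-1}m_0y_0=c^nb^{-1}y_0$. Since $F$ is finite, (1) lets us fix $n$ so large that
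$$y_0\in qB,\qquad m_0y_0\in qA.$$
Let $m\in m_0M$. Lemma 2(1), applied to powers of its loop, shows that $m$ has an axis $\lambda_m$ through $y_0$, $m_0y_0$ and $my_0$, in this order. This axis runs from $qB$ to $qA$.

Fix $m'\in m_0M$, and suppose $m=g^{-1}m'g\in m_0M$. Let $J$ be the hyperplane bounding $qA$ or $qB$. Since $\lambda_m$ crosses $J$, the hyperplanes $m^jJ$, $j\in\mathbb Z$, are distinct. Only finitely many of them separate $y_0$ from $g^{-1}y_0$. So for large $j$,
$$m^{-j}g^{-1}y_0\in qB,\qquad m^jg^{-1}y_0\in qA.$$
These vertices lie on $g^{-1}\lambda_{m'}$. By Lemma 3, $gqo$ is within $R$ of $\lambda_{m'}$.

Multiplying $g$ on the left by a power of $m'$ does not change $m$. We may therefore assume that $gqo$ is within $R$ of the segment of $\lambda_{m'}$ from $y_0$ to $m'y_0$. This leaves $O(\ell(m'))$ possibilities for $g$, and hence for $m$.

**(M4).** Let $Q(t,s)$ be the adjacency matrix of $G'$ with the node $0$ deleted, where an edge of weight $(a,b)$ contributes $e^{-ta-sb}$. A first-return loop of length at least two consists of an edge, a path avoiding $0$, and another edge. Conversely, every path in $G'$ avoiding $0$ extends to a first-return loop by adding fixed shortest paths from and to $0$.

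So $\Phi(t,s)$ converges exactly when $\sum_nQ(t,s)^n$ does, that is, when $Q(t,s)$ has spectral radius less than $1$. This is an open condition. It holds for large $t$, because $a>0$ for every edge. (If $0$ is the only node of $G'$, then $\Phi$ is a finite sum.) ∎

## 6. Proof of Theorem A

### The equation of the curve

Every conjugacy class has a representative $g$ with
$$\mathbf d(g)=\boldsymbol\ell(g)+O(1).\tag{2}$$
To see this, use (F3) to choose a vertex $x$ that is fixed by $g$ or lies on an axis of $g$. Lemma 1 gives $\mathbf d(x,g^nx)=n\,\mathbf d(x,gx)+O(n)$, so $\boldsymbol\ell(g)=\mathbf d(x,gx)+O(1)$. Now conjugate to bring $x$ within bounded distance of $o$. In particular, $\mathcal C(T)$ is finite.

The function $\Phi$ is the Laplace transform of a positive measure. It is therefore analytic on its open domain of convergence, and can be differentiated term by term there. For fixed $s$, it is finite exactly on an interval $(t_0,\infty)$ with $t_0\ge-\infty$. On this interval $\partial_t\Phi<0$, and by monotone and dominated convergence $\Phi$ decreases from $\infty$ to $0$. So $\Phi(t,s)=1$ has a unique solution $t=\vartheta(s)$, which is analytic by the implicit function theorem.

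Since $M$ is free and $\boldsymbol\ell$ is additive,
$$\sum_{m\in M}e^{-t\ell(m)-s\ell_*(m)}=\sum_{n\ge0}\Phi(t,s)^n.\tag{3}$$
This converges exactly when $t>\vartheta(s)$. By (M1) and (M2),
$$\sum_{g\in\Gamma}e^{-td(g)-sd_*(g)}<\infty\iff t>\vartheta(s).\tag{4}$$
By (2), $Z(t,s)$ converges for $t>\vartheta(s)$. Conversely, if $Z(t,s)$ converges, then by (M3) so does
$$\sum_{m\in m_0M}\ell(m)^{-1}e^{-t\ell(m)-s\ell_*(m)}.$$
Hence (3) converges for every larger value of $t$, and $t\ge\vartheta(s)$. Thus $\theta=\vartheta$. In other words, $\theta$ is analytic and
$$\boxed{\ \sum_{u\in E}e^{-\theta(s)\ell(u)-s\ell_*(u)}=1.\ }\tag{5}$$
By (4) we also have
$$v=\theta(0),\qquad v_*=\inf\{s:\theta(s)<0\},\tag{6}$$
with $\inf\emptyset=\infty$. Since $|E|\ge2$, equation (5) gives $v>0$.

### Convexity and rigidity

The terms of (5) define a probability measure $\mu_s$ of full support on $E$. Write $\mathbb E_s$ for its expectation. Differentiating (5) twice gives
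$$-\theta'(s)=\frac{\mathbb E_s[\ell_*]}{\mathbb E_s[\ell]},\qquad \theta''(s)=\frac{\mathbb E_s\big[(\ell_*+\theta'(s)\ell)^2\big]}{\mathbb E_s[\ell]}.\tag{7}$$
So $\theta'\le0\le\theta''$.

If $\ell_*=\kappa\ell$ on $E$, then $d_*-\kappa d$ is bounded on $\Gamma$ by (M1) and (M2). Taking powers gives $\ell_*=\kappa\ell$ on all of $\Gamma$. Thus (7) shows that $\theta'$ can vanish only if $\ell_*\equiv0$, which completes part 1. It also shows that (b) holds as soon as $\theta''$ vanishes at one point.

In particular, (a) implies (b). If (b) holds, then $\theta(s)=v-\kappa s$, which gives (a) and, by (6), also (c).

If $v_*=\infty$, then $\tau\ge0=v/v_*$, and equality forces $\ell_*\equiv0$. If $v_*<\infty$, then (6) gives $v_*>0$, and convexity gives
$$0=\theta(v_*)\ge v-\tau v_*.$$
Equality forces $\theta''=0$ on $[0,v_*]$. So in both cases $\tau\ge v/v_*$, and (c) implies (b).

For a proper cocompact action on $X_*$ we have $v_*<\infty$, so in (b) $\kappa=v/v_*>0$. This proves part 3.

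### Counting

For any set $\mathcal S$ of conjugacy classes and any $t>\theta(s)$, we have the upper bound
$$|\mathcal S|\le Z(t,s)\,\sup_{[g]\in\mathcal S}e^{t\ell(g)+s\ell_*(g)}.\tag{8}$$
Lower bounds come from random words.

**Lemma 6.** *Fix $s$ and put $\eta=-\theta'(s)$. There are sets $M_T\subset M$, each consisting of words in $E$ with the same number of letters, such that as $T\to\infty$,*
$$|M_T|\ge e^{(\theta(s)+s\eta)T-o(T)},\qquad \boldsymbol\ell(m)=T(1,\eta)+o(T)\ \text{ uniformly for }m\in M_T.$$

*Proof.* Multiply $\lfloor T/\mathbb E_s[\ell]\rfloor$ independent letters with law $\mu_s$. By (7) and the weak law of large numbers, a set $M_T$ of outcomes of probability at least $1/2$ satisfies the second estimate. Each of these outcomes has probability
$$e^{-\theta(s)\ell(m)-s\ell_*(m)}=e^{-(\theta(s)+s\eta)T+o(T)}.$$
This gives the first estimate. ∎

Take $s=0$ and $\delta\in(0,1)$. For large $T$, (M3) shows that $m_0M_{(1-\delta)T}$ meets at least $e^{v(1-\delta)T-o(T)}$ classes in $\mathcal C(T)$. Together with (8), this gives
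$$|\mathcal C(T)|=e^{vT+o(T)}.$$
Since $v>0$, it follows that $\ell/T\to1$ in probability for the uniform measure on $\mathcal C(T)$.

Now fix $\varepsilon>0$. Apply (8) with small $s<0$ to the classes in $\mathcal C(T)$ with $\ell_*\ge(\tau+\varepsilon)T$. Apply it with small $s>0$ to those with $\ell_*\le(\tau-\varepsilon)T$. In each case $t>\theta(s)>0$, and the number of classes is at most
$$Z(t,s)\,e^{(t+s\tau-|s|\varepsilon)T}.$$
Since $\theta(s)+s\tau=v+O(s^2)$, we can choose $s$ and then $t$ with $t+s\tau-|s|\varepsilon<v$. So $\ell_*/T\to\tau$ in probability, and hence also $\ell_*/\ell\to\tau$. Both ratios are bounded, so their means converge to $\tau$. This proves part 2. ∎

## 7. Proof of Theorem B

We may assume $\alpha<\beta$, since otherwise there is nothing to prove. By Section 6, $\ell_*/\ell$ is then nonconstant on $E$, and $\theta''>0$ everywhere.

**The function $I$.** Restricting $Z$ to the powers of an element $g$ of infinite order gives $\theta(s)\ge-s\ell_*(g)/\ell(g)$. Hence
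$$\theta(s)\ge\max(-s\alpha,-s\beta).\tag{9}$$
By (7), $-\theta'$ takes values in $[\alpha,\beta]$. By (9), its limits at $+\infty$ and $-\infty$ are $\alpha$ and $\beta$. So $-\theta'$ is an analytic diffeomorphism from $\mathbb R$ onto $(\alpha,\beta)$.

For $\eta=-\theta'(s)$, the infimum defining $I(\eta)$ is attained only at $s$, and
$$I(\eta)=\theta(s)+s\eta=\frac{\mathbb E_s[-\log\mu_s]}{\mathbb E_s[\ell]}>0.$$
Thus $I$ is analytic on $(\alpha,\beta)$. Also $I(\eta)\le\theta(0)=v$, with equality exactly when $s=0$, that is, when $\eta=\tau$. On $[\alpha,\beta]$ the function $I$ is finite by (9), concave and upper semicontinuous, hence continuous.

From now on fix $\eta=-\theta'(s)$.

**Upper bound.** Let $t>\theta(s)$, so that $t+s\eta>0$. For $T\ge C$, inequality (8) bounds the number of classes in the theorem by $Z(t,s)e^{(t+s\eta)T+|s|}$. Letting $t$ decrease to $\theta(s)$ shows that the limit superior is at most $I(\eta)$.

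**Lower bound.** The monoid $\boldsymbol\ell(M)\subset(\frac12\mathbb Z)^2$ generates a lattice $\Lambda$ of rank two. Choose an integer $k\ge1$ with $k\mathbb Z^2\subset\Lambda$, and put $C=2k^2$. This constant does not depend on $\eta$. By Dirichlet's approximation theorem, there are $(q,p)\in k\mathbb Z^2$ with $q$ arbitrarily large and
$$|p-\eta q|<\frac{k^2}{q}\le\frac{C}{q+1}.\tag{10}$$
We find many classes with $\boldsymbol\ell=(q,p)$ exactly.

The function $\ell_*-\eta\ell$ on $E$ has $\mu_s$-mean zero and is not identically zero, so it takes both signs. Hence $(1,\eta)$ lies in the open cone spanned by two independent vectors $\mathbf a,\mathbf b\in\boldsymbol\ell(E)$. A submonoid of a finite group is a subgroup, so $\boldsymbol\ell(M)$ meets every coset of $\mathbb Z\mathbf a+\mathbb Z\mathbf b$ in $\Lambda$. Consequently $\boldsymbol\ell(M)$ contains every point of $\Lambda$ whose two coordinates in the basis $\mathbf a,\mathbf b$ are large enough.

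Fix $\delta\in(0,1)$, and take $m$ in the set $M_{(1-\delta)q}$ of Lemma 6. The vector
$$(q,p)-\boldsymbol\ell(m_0m)=\delta q\,(1,\eta)+o(q)$$
lies in $\Lambda$. For large $q$ it therefore equals $\boldsymbol\ell(m')$ for some $m'\in M$. Choose one such $m'$ for each $m$.

The elements $m_0mm'$ all have $\boldsymbol\ell=(q,p)$. They are distinct, because $M$ is free and the words $m$ have the same number of letters. By (M3), they represent at least $e^{(1-\delta)I(\eta)q-o(q)}$ conjugacy classes. By (10), all these classes are counted when $T=q+1$. Let $q\to\infty$ and then $\delta\to0$. ∎

**Two remarks on the statements in [CR].** First, $I'(\eta)=s$ is unbounded at both endpoints. So the analyticity asserted there for $I$ on $[\alpha,\beta]$ must be read as analyticity in the interior. Second, if the action on $X_*$ is not proper, then $v_*=\infty$. By (6), $\theta\ge0$ everywhere, so $\alpha=\inf(-\theta')=0$. This agrees with the conventions of [CR] for that case.
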